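\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Criteria and Rates for the Convergence of Discretely Sampled Variance and Volatility Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when, and how fast, the values of discretely sampled variance and volatility swaps approach their continuously sampled counterparts. For any strictly positive local martingale and any $p>0$, realized volatility converges in $L^p$ if and only if the terminal log price is in $L^p$. In particular, a discretely sampled swap value that is finite for one sampling frequency always converges. We then find the optimal rates for both swaps, with and without jumps, when the drift rate of the log price is in $L^r$ as a function of time, for every $1<r\le\infty$. For volatility swaps, jumps cost a power of $\log n$, and even bounded volatility costs a factor $\sqrt{\log\log n}$. Finally, we compute the leading term of the variance swap error in the $3/2$ model in all three of its parameter regimes.

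KEY WORDS: variance swaps, volatility swaps, rate of convergence, martingale inequalities, $3/2$ model
\end{abstract}

\section{Introduction}

Variance and volatility swaps settle on a sum of $n$ squared log returns, but are commonly valued as if they settled on the quadratic variation of the log price. Jarrow, Kchia, Larsson and Protter \cite{JKLP} showed that this can fail badly, since the first value may be infinite when the second is finite. Their main result, Theorem~4, bounds the variance swap error by $O(n^{-1/2})$ in models driven by a Brownian motion and a Poisson random measure. It assumes $E\int_0^T\sigma_s^4\,ds<\infty$ and a weighted moment condition on the jumps. They did not treat the convergence of volatility swaps, and left convergence in the $3/2$ model open for some parameters.

Bernard, Cui and McLeish \cite{BCM} later gave a necessary and sufficient condition for the convergence of variance swap values in time-homogeneous diffusion models, and answered the $3/2$ question affirmatively. Errors of order $1/n$ are known in the Heston, Hull--White and Sch\"obel--Zhu models (see Broadie and Jain \cite{BJ} and Bernard and Cui \cite{BC}). Hobson and Klimmek \cite{HK} bounded the variance swap value in terms of the law of the terminal price. We are not aware of earlier optimal rates in the generality of \cite{JKLP}, for either swap.

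Theorem~\ref{T:crit} settles the question of convergence with no hypothesis on the model. The variance swap value is finite and converges exactly when $\ln S_T\in L^2$, the volatility swap value exactly when $\ln S_T\in L^1$, and likewise for every power of realized volatility. Even the standing assumption of \cite{JKLP}, that the continuously sampled value is finite, becomes a conclusion.

Theorems~\ref{T:rate} and~\ref{T:opt} give the optimal rates. Let $-a_t$ be the drift rate of $\ln S$, so that $a=\sigma^2/2$ if there are no jumps. Suppose that $a\in L^r[0,T]$, with a moment condition on its norm, and put $\gamma=1-1/r$. The error is then $o(\alpha_n)$ for the variance swap and $o(\beta_n)$ for the volatility swap, where
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 & \alpha_n & \beta_n\\ \hline
S\text{ general},\ 1<r\le\infty & n^{-\min(\gamma,\,1/2)} & (\ln n/n)^{\gamma/2}\\
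S\text{ continuous},\ 1<r<\infty & n^{-\min(3\gamma/2,\,1/2)} & n^{-\gamma/2}\\
S\text{ continuous},\ r=\infty & n^{-1/2} & (\ln\ln n/n)^{1/2}
\end{array}
\end{equation}
No entry can be improved by any factor tending to zero. The hypotheses of \cite[Theorem~4]{JKLP} are a special case of $r=2$. Under them the variance swap error is therefore $o(n^{-1/2})$, and the rate $1/n$ mentioned in the introduction of \cite{JKLP} does not hold in general. The volatility swap bounds require no lower bound on the volatility. They come from a martingale inequality, Proposition~\ref{P:mart}.

Lastly, Theorem~\ref{T:32} gives the leading term of the error in the $3/2$ model. Depending on the parameters it has order $1/n$, $\ln n/n$, or $n^{-\vartheta}$ with $0<\vartheta<1$.

Section~2 fixes the setting. Section~3 proves the convergence criterion and the upper bounds. Section~4 constructs the extremal models and treats the $3/2$ model.

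\section{Framework}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\PP)$ with the usual conditions, where $\PP$ is the pricing measure. The price $S$ is a local martingale with $S>0$, $S_->0$ and constant $S_0$. We write $X=\ln(S/S_0)$.

\subsection{The swap payoffs}

Let $h=T/n$, $t_i=ih$ and $I_i=(t_{i-1},t_i]$.

\textbf{Notation.} For a semimartingale $L$ with $L_0=0$, put $\delta_iL=L_{t_i}-L_{t_{i-1}}$, $L^*_t=\sup_{s\le t}|L_s|$, and $\widehat L_t=L_{t-}-L_{t_{i-1}}$ for $t\in I_i$. Integration by parts gives
\begin{equation}\label{eq:U}
U_t(L):=\sum_{i=1}^n(L_{t_i\wedge t}-L_{t_{i-1}\wedge t})^2=[L]_t+2\int_0^t\widehat L_s\,dL_s .
\end{equation}
The letters $c$ and $C$ denote positive constants that do not depend on $n$.

Up to normalization, the discretely and continuously sampled payoffs are
\[
P^n(T)=U_T(X),\quad P(T)=[X]_T,\quad V^n(T)=\sqrt{P^n(T)},\quad V(T)=\sqrt{P(T)} .
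\]
Recall that $P^n(T)\to P(T)$ in probability, and that $L\mapsto U_T(L)^{1/2}$ satisfies the triangle inequality.

\subsection{Preliminaries}

Let $\mu$ be the jump measure of $X$ and $\nu$ its compensator, in the notation of \cite{JS}. The stochastic logarithm of $S$ is the local martingale $M=X^c+(e^x-1)*(\mu-\nu)$, and
\begin{equation}\label{eq:X}
X=M-\tfrac12\langle X^c\rangle-(e^x-1-x)*\mu .
\end{equation}
As in \cite{JKLP}, define
\[
A=\tfrac12\langle X^c\rangle+(e^x-1-x)*\nu .
\]
If $A_T<\infty$, then $N=X+A=X^c+x*(\mu-\nu)$ is a local martingale. If $A$ is also continuous, then $\nu$ has no atoms in time and $[N]=[X]$.

We use two classical inequalities. Say that a nonnegative adapted c\`adl\`ag process $Y$ is \emph{dominated} by a predictable increasing process $H$, with $H_0=0$, if $EY_\tau\le EH_\tau$ for all stopping times $\tau\le T$. Lenglart's inequalities \cite{Len} then state that, for $x,y>0$ and $0<\theta<1$,
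\begin{equation}\label{eq:len}
\PP(Y^*_T\ge x)\le y/x+\PP(H_T\ge y),\qquad E(Y_T^*)^\theta\le C_\theta EH_T^\theta .
\end{equation}
If $L$ is a locally square integrable martingale with $L_0=0$, then $L^2$ and, by \eqref{eq:U}, $U(L)$ are dominated by $\langle L\rangle$. For such $L$ and $m\ge2$, the Burkholder and Burkholder--Rosenthal inequalities \cite{Bur,LLP} give
\begin{equation}\label{eq:bur}
EU_T(L)^{m/2}\le C_mE(L_T^*)^m\le C_m'E\Big(\langle L\rangle_T^{m/2}+\sum_{t\le T}|\Delta L_t|^m\Big).
\end{equation}

\section{The continuous approximation}

\subsection{Finiteness and convergence}

\begin{theorem}\label{T:crit}
For $0<p<\infty$ the following are equivalent.
\begin{itemize}
\item[(i)] $\ln S_T\in L^p$.
\item[(ii)] $V^n(T)\in L^p$ for some $n$.
\item[(iii)] $V(T)$ and all the $V^n(T)$ are in $L^p$, and $E|V^n(T)-V(T)|^p\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) because $|X_T|\le\sqrt n\,V^n(T)$. Assume (i).

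Let $k(x)=x\vee(-2)$ and $\varphi(x)=e^x-1-k(x)$. Then $|k|^m\le C_m\varphi$ for every $m\ge2$. The finite increasing process $\varphi*\mu$ has jumps at most $|\Delta M|+2$, so it is locally integrable. Hence \eqref{eq:X} can be written as $X=K-H-J$, where
\[
K=X^c+k*(\mu-\nu),\qquad H=\tfrac12\langle X^c\rangle+\varphi*\nu,\qquad J=(k(x)-x)*\mu .
\]
Both $H$ and $J$ are increasing, and $H$ is predictable. We have $\langle K\rangle\le\langle X^c\rangle+k^2*\nu\le CH$. Also $\Delta K_t=k(\Delta X_t)-\int k(x)\,\nu(\{t\},dx)$, so Jensen's inequality gives
\[
E\sum_{t\le\tau}|\Delta K_t|^m\le2^mE(|k|^m*\nu_\tau)\le CEH_\tau
\]
for all stopping times $\tau\le T$. Using \eqref{eq:len} if $p<1$, and \eqref{eq:bur} with $m=2p$ if $p\ge1$, we obtain
\begin{equation}\label{eq:K}
E(K_\tau^*)^{2p}+EU_\tau(K)^p\le C(1+EH_\tau^p).
\end{equation}

Since $S$ is a positive supermartingale, $\PP(S_T\le2S_\tau\mid\mathcal F_\tau)\ge\frac12$. On the event $\{S_T\le2S_\tau\}$ we have $X_\tau^-\le X_T^-+\ln2$. Thus
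\[
E(X_\tau^-)^p\le2E(X_T^-+\ln2)^p<\infty .
\]
Now $H_\tau+J_\tau\le K^*_\tau+X_\tau^-$, so \eqref{eq:K} yields
\[
E(H_\tau+J_\tau)^p\le C(1+EH_\tau^p)^{1/2}+C,
\]
with $C$ independent of $\tau$. Being predictable, $H$ is locally bounded. Along a localizing sequence $EH_\tau^p$ is finite, and the last inequality bounds it uniformly. By monotone convergence, $H_T+J_T\in L^p$.

Finally, $V^n(T)\le U_T(K)^{1/2}+H_T+J_T$, and the first term is bounded in $L^{2p}$ by \eqref{eq:K}. So the variables $V^n(T)^p$ are uniformly integrable, and convergence in probability gives (iii).
\end{proof}

Under (i) it follows that $Ef(V^n(T))\to Ef(V(T))$ for every continuous $f$ with $|f(v)|\le C(1+v^p)$. This covers options on variance and on volatility. The proof applies unchanged to any sequence of partitions with vanishing mesh.

For $p=2$, if both swap values are assumed finite, their convergence also follows from \cite[Lemma~3]{JKLP} by dominated convergence. The additional content of Theorem~\ref{T:crit} is that the law of $S_T$ alone decides convergence, in the $L^p$ sense and for every $p$.

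\subsection{Optimal bounds on the error}

\emph{In this subsection we assume that $A_t=\int_0^ta_s\,ds$ for a predictable process $a\ge0$. We fix $1<r\le\infty$ and write}
\[
\gamma=1-1/r,\qquad \Lambda=\|a\|_{L^r[0,T]} .
\]
Thus $\Lambda$ is a random variable. No driving Brownian motion or Poisson measure is assumed.

\begin{theorem}\label{T:rate}
Let $\alpha_n$ and $\beta_n$ be as in \eqref{eq:table}.
\begin{itemize}
\item[(i)] If $P(T)\in L^1$ and $\Lambda\in L^2$, then $EP^n(T)-EP(T)=o(\alpha_n)$.
\item[(ii)] If $\Lambda\in L^1$, then $E|V^n(T)-V(T)|=o(\beta_n)$.
\end{itemize}
\end{theorem}

Part (ii) also bounds the pricing error of every Lipschitz function of realized volatility. The next result, proved in Section~\ref{S:ext}, shows that both parts are optimal.

\begin{theorem}\label{T:opt}
Fix $r$ and a corresponding row of \eqref{eq:table}, and let $\varepsilon_n>0$ tend to zero. There is a model of the type specified in that row, with $\Lambda$ bounded and $|\Delta X|\le1$, for which
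\[
\limsup_{n\to\infty}\frac{|EP^n(T)-EP(T)|}{\varepsilon_n\alpha_n}=\infty .
\]
There is also such a model for which
\[
\limsup_{n\to\infty}\frac{|EV^n(T)-EV(T)|}{\varepsilon_n\beta_n}=\infty .
\]
\end{theorem}

The hypotheses of \cite[Theorem~4]{JKLP} imply $P(T)\in L^1$ and $E\int_0^Ta_s^2\,ds<\infty$, by the proofs of Lemmas~4 and~5 there. Under those hypotheses the two errors are therefore $o(n^{-1/2})$ and $o((\ln n/n)^{1/4})$. The continuous models of Theorem~\ref{T:opt} with $r=2$ satisfy the same hypotheses, so the first bound and the exponent $1/4$ are optimal there too. We do not decide whether the logarithm is needed in that narrower class of jump processes.

Both parts of Theorem~\ref{T:rate} use H\"older's inequality in the form
\begin{equation}\label{eq:hol}
\delta_iA\le h^\gamma\lambda_i,\qquad\text{where }\lambda_i=\|a\|_{L^r(I_i)}\text{ and }\|(\lambda_i)\|_{\ell^r}=\Lambda .
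\end{equation}
If $r<\infty$ and $\Lambda<\infty$, then $\max_i\lambda_i\to0$ as $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{T:rate}(i)]
Here $N$ is a square integrable martingale and $A_T\in L^2$. As in \cite[Lemma~3]{JKLP},
\begin{equation}\label{eq:err}
EP^n(T)-EP(T)=E\sum_i(\delta_iA)^2-2E\sum_i\delta_iN\,\delta_iA .
\end{equation}
Put $(s,s')=(2,2)$ in the general case and $(s,s')=(3/2,3)$ in the continuous case, and let $B_n=(E\sum_i|\delta_iN|^{s'})^{1/s'}$. In the general case $B_n^2=EP(T)$. In the continuous case $\langle N\rangle=2A$, so \eqref{eq:bur} gives $B_n^3\le CE\sum_i(\delta_iA)^{3/2}$.

Suppose that $r<s$. For $r<m\le2$, \eqref{eq:hol} and dominated convergence give
\[
E\sum_i(\delta_iA)^m\le h^{m\gamma}E\big(\Lambda^r\max_i\lambda_i^{m-r}\big)=o(h^{m\gamma}).
\]
So the first term in \eqref{eq:err} is $o(h^{2\gamma})$. The second is at most $2B_n(E\sum_i(\delta_iA)^s)^{1/s}$ in absolute value. This is $o(h^\gamma)$ in general and $o(h^{3\gamma/2})$ in the continuous case.

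If $r\ge s$, we may assume that $r=s$. The first term in \eqref{eq:err} is then $O(h^{2\gamma})=o(h^{1/2})$. Bounded continuous adapted processes are dense among the predictable processes in $L^s(\PP\otimes dt)$. Freezing them at the grid points, we find $a^{(n)}\to a$ in that space, with $a^{(n)}$ bounded and $\mathcal F_{t_{i-1}}$-measurable on $I_i$. Since $N$ is a martingale,
\begin{equation}\label{eq:cross}
\Big|E\sum_i\delta_iN\,\delta_iA\Big|=\Big|E\sum_i\delta_iN\int_{I_i}(a-a^{(n)})\,dt\Big|\le B_nh^{1/s'}\|a-a^{(n)}\|_{L^s(\PP\otimes dt)} .
\end{equation}
In both cases $B_nh^{1/s'}=O(h^{1/2})$, since $B_n=O(h^{1/6})$ in the continuous case. So \eqref{eq:cross} is $o(h^{1/2})$.
\end{proof}

For $r=s=2$, \eqref{eq:cross} also shows where the familiar rate $1/n$ comes from. It holds as soon as $a$ is regular enough that $\|a-a^{(n)}\|_{L^2(\PP\otimes dt)}=O(n^{-1/2})$.

Volatility swaps are harder, because the square root is singular at zero. We need the following inequality.

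\begin{proposition}\label{P:mart}
Let $L$ be a square integrable martingale with $L_0=0$ and $\langle L\rangle$ continuous, and let $n\ge16$. Put
\[
D=\sqrt{U_T(L)}-\sqrt{[L]_T},\qquad R=\|(\delta_i\langle L\rangle)_{i\le n}\|_{\ell^r}.
\]
Then $\|D\|_{L^{3/2}}^2\le C\ell_nER$, where $\ell_n=(\ln n)^\gamma$ and $C$ depends only on $r$. If $L$ is continuous, one may take $\ell_n=1$ for $r<\infty$ and $\ell_n=\ln\ln n$ for $r=\infty$.
\end{proposition}

We prove this through two lemmas, in which $U=U(L)$, $W=[L]$, $u_i=(\delta_iL)^2$ and $w_i=\delta_i\langle L\rangle$. The quantity $R$, computed for $L$ stopped at $t$, is continuous and increasing in $t$. Stopping when it reaches $\eta$ replaces $R$ by $R\wedge\eta$ and leaves $L$ unchanged on $\{R<\eta\}$. We call this \emph{stopping at level $\eta$}.

\begin{lemma}\label{L:jump}
For all $x>0$, we have $\PP(|D|>x)\le36(\ln n)^\gamma ER/x^2$.
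\end{lemma}

\begin{proof}
Suppose first that $R\le\eta$, and let $D^\eta=\sqrt{\eta+U}-\sqrt{\eta+W}$. For $b>0$ consider $f(y,w)=(\sqrt{b+y^2}-\sqrt w)^2$ on $\mathbb R\times(0,\infty)$. With $s=\sqrt{b+y^2}$ and $\kappa=y/s$, we have
\[
b+(y+z)^2=(s+\kappa z)^2+(1-\kappa^2)z^2 .
\]
The triangle inequality in $\mathbb R^2$ therefore gives
\begin{align*}
f(y+z,w+z^2)&\le(s+\kappa z-\sqrt w)^2+\big(1-\sqrt{1-\kappa^2}\big)^2z^2\\
&\le f(y,w)+f_y(y,w)z+2\kappa^2z^2 .
\end{align*}
Letting $z\to0$ shows also that $\frac12f_{yy}+f_w\le2\kappa^2$.

On $I_i$ we have $(D_t^\eta)^2=f(Y_t,\eta+W_t)$, where $b=b_i=\eta+U_{t_{i-1}}$ and $Y_t=L_t-L_{t_{i-1}}$. By It\^o's formula, $(D^\eta)^2$ is at most a local martingale null at zero plus twice the integral of $Y_-^2/(b_i+Y_-^2)$ against $[L]$. Localization, Fatou's lemma and the continuity of $\langle L\rangle$ give
\[
E(D_T^\eta)^2\le2\sum_iE\int_{I_i}\frac{Y_t^2}{b_i+Y_t^2}\,d\langle L\rangle_t .
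\]
Let $\theta_i=u_i/(b_i+u_i)$. For $t\in I_i$ we have $Y_t=E(\delta_iL\mid\mathcal F_t)$, and $w_i\le\eta\le b_i$. By the Cauchy--Schwarz inequality,
\[
Y_t^2\le E(\theta_i\mid\mathcal F_t)\,E(b_i+u_i\mid\mathcal F_t)\le2E(\theta_i\mid\mathcal F_t)\,(b_i+Y_t^2).
\]
Optional projection now yields $E(D_T^\eta)^2\le4E\sum_i\theta_iw_i$.

Since $\theta_i\le\ln(b_{i+1}/b_i)$, we have
\[
\sum_i\theta_i\le\ln(1+U_T/\eta)\le\ln n+U_T/(n\eta).
\]
As $\theta_i\le1$, $\ln n\ge1$ and $R\le\eta$, H\"older's inequality gives
\[
\sum_i\theta_iw_i\le R\Big(\sum_i\theta_i\Big)^\gamma\le R(\ln n)^\gamma+U_T/n .
\]
Moreover $EU_T=E\langle L\rangle_T\le nER$. Hence $E(D_T^\eta)^2\le8(\ln n)^\gamma ER$.

For general $L$, stop at level $\eta=x^2/4$. Since $|D-D^\eta_T|\le\sqrt\eta=x/2$, Markov's inequality gives
\[
\PP(|D|>x)\le\PP(R\ge\eta)+32(\ln n)^\gamma ER/x^2\le36(\ln n)^\gamma ER/x^2.\qedhere
\]
\end{proof}

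Part (ii) of the next lemma uses the Gaussian mixture martingale of Robbins and Siegmund \cite{RS}. The division into geometric scales is standard for self-normalized processes (see \cite{PKL}).

\begin{lemma}\label{L:cont}
Suppose that $L$ is continuous, and let $x>0$.
\begin{itemize}
\item[(i)] If $r<\infty$, then $\PP(|D|>x)\le C_rER/x^2$.
\item[(ii)] If $r=\infty$ and $0<\eta\le x^2$, then
\[
\PP(|D|>x)\le\PP(R\ge\eta)+2(2+\log_4n)\,e^{-x^2/(16\eta)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_0=\{W_T<x^2\}$, and $F_k=\{4^{k-1}x^2\le W_T<4^kx^2\}$ for $k\ge1$.

(i) Since $\ell^r$ norms decrease with $r$, we may assume $r\ge2$. Put $\kappa=(r-2)/(r-1)<1$. H\"older's inequality gives $\sum_iw_i^2\le W_T^\kappa R^{2-\kappa}$.

Fix $k$, and stop $L$ at level $x^2$ or when $W$ reaches $4^kx^2$, whichever comes first. For the stopped martingale the variables $u_i-w_i$ are orthogonal. By \eqref{eq:bur} it thus satisfies
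\[
E(U_T-W_T)^2\le CE\sum_iw_i^2\le C4^{k\kappa}x^2ER .
\]
On $F_k\cap\{|D|>x,\,R<x^2\}$ the stopping has no effect, and
\[
|U_T-W_T|=|D|\big(\sqrt{U_T}+\sqrt{W_T}\big)\ge2^{k-1}x^2 .
\]
So this event has probability at most $C4^{-k(1-\kappa)}ER/x^2$. Sum over $k$ and add $\PP(R\ge x^2)$.

(ii) By stopping at level $\eta$ we may assume that all $w_i\le\eta$. Let $|\xi|\le\frac12$ and $\theta=\xi/(2\eta)$. For $0\le s\le\eta$, the function
\[
\Phi(y,s)=(1+2\theta s)^{-1/2}\exp\frac{\theta y^2}{1+2\theta s}
\]
satisfies $\Phi_s+\frac12\Phi_{yy}=0$ and $\Phi(y,s)\ge\exp(\theta y^2/(1+\xi)-\theta s)$. Hence $\prod_i\Phi(\delta_iL,w_i)$ is the terminal value of a positive local martingale starting at $1$. It follows that
\[
Ee^{Z_\xi/(2\eta)}\le1,\qquad\text{where }Z_\xi=\frac{\xi}{1+\xi}\big(U_T-(1+\xi)W_T\big).
\]
On $F_k\cap\{\pm D>x\}$ take $\xi=\pm2^{-k-1}$ and write $s=\sqrt{W_T}$, so that $|\xi|s\le x/2$. For the plus sign,
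\[
Z_\xi\ge\tfrac23\xi\big(\tfrac32sx+x^2\big)\ge x^2/4 .
\]
For the minus sign, necessarily $s>x$ and $k\ge1$, and
\[
Z_\xi\ge|\xi|\big(\tfrac32sx-x^2\big)\ge\tfrac12|\xi|sx\ge x^2/8 .
\]
Each of these events therefore has probability at most $e^{-x^2/(16\eta)}$. Since $W_T\le n\eta\le nx^2$, at most $2+\log_4n$ of the $F_k$ are nonempty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mart}]
We may assume $ER>0$. It suffices to show that $\PP(|D|>z\sqrt{\ell_nER})\le Cz^{-7/4}$ for all large $z$, uniformly in $n$. Lemmas~\ref{L:jump} and~\ref{L:cont}(i) give this in the first two cases. In the third, take $\eta=z^{7/4}ER$ in Lemma~\ref{L:cont}(ii). The probability is then at most
\[
z^{-7/4}+C\exp\{\ell_n(1-z^{1/4}/16)\},
\]
which suffices because $\ell_n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}(ii)]
Note that $\beta_n^2=n^{-\gamma}\ell_n$ in each row of \eqref{eq:table}. Let $\omega_n=\max_i\delta_iA$. By \eqref{eq:hol}, and because $\ell_n\to\infty$ when $r=\infty$,
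\begin{equation}\label{eq:om}
\omega_n/\beta_n^2\to0\quad\text{a.s. and in }L^1 .
\end{equation}

\emph{Step 1: removing the drift and the large downward jumps.} Put
\[
L=X^c+x\one_{\{x\ge-1\}}*(\mu-\nu),\quad G=|x|\one_{\{x<-1\}}*\mu,\quad\widetilde G=|x|\one_{\{x<-1\}}*\nu .
\]
Since $x^2\one_{\{x\ge-1\}}+|x|\one_{\{x<-1\}}\le3(e^x-1-x)$, we have $d\langle L\rangle+d\widetilde G\le3\,dA$. Also
\[
X=L-G+(\widetilde G-A),\qquad [X]=[L]+[G].
\]
Let $D_n=\sqrt{U_T(L)}-\sqrt{[L]_T}$. We pass from $P^n(T)$ to $P(T)$ through $U_T(L-G)$, $U_T(L)+U_T(G)$ and $U_T(L)+[G]_T$, in that order. Using Cauchy--Schwarz for the second comparison and \eqref{eq:U} for the third, we get
\begin{align*}
|V^n(T)-V(T)|\le{}&2\sqrt{\omega_nA_T}+2\Big(\sum_i(\delta_iL)^2\one_{\{\delta_iG>0\}}\Big)^{1/2}\\
&+\Big(2\int_0^T\widehat G\,dG\Big)^{1/2}+|D_n| .
\end{align*}
If $G$ first jumps in $I_i$ at time $\sigma_i$, then $L$ does not jump at $\sigma_i$. So $\delta_iL=\widehat L_{\sigma_i}+\delta_iL'$, where $L'=\int\one_{\{\widehat G>0\}}dL$. The jumps of $G$ exceed $1$, and hence
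\[
\Big(\sum_i(\delta_iL)^2\one_{\{\delta_iG>0\}}\Big)^{1/2}\le\Big(\int_0^T\widehat L^2\,dG\Big)^{1/2}+U_T(L')^{1/2}.
\]
The processes $\int\widehat L^2dG$, $U(L')$ and $\int\widehat G\,dG$ are dominated by $\int\widehat L^2d\widetilde G$, $\langle L'\rangle$ and $\int\widehat G\,d\widetilde G$. The terminal values of the latter are at most $3\omega_nQ_n$, $3\omega_nG_T$ and $3\omega_nG_T$, where $Q_n=\sum_i\sup_{I_i}\widehat L^2$. We have $EG_T\le3EA_T$, and $EQ_n\le12EA_T$ by Doob's inequality. So \eqref{eq:len} with $\theta=\frac12$ and Cauchy--Schwarz give
\[
E|V^n(T)-V(T)|\le C\sqrt{E\omega_n\,EA_T}+E|D_n| .
\]
The first term is $o(\beta_n)$ by \eqref{eq:om}.

\emph{Step 2: the martingale part.} By \eqref{eq:hol}, $L$ satisfies $R\le3h^\gamma\Lambda$. Proposition~\ref{P:mart} then shows that $D_n/\beta_n$ is bounded in $L^{3/2}$. It remains to prove that it tends to zero in probability.

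The local martingale $Z=U(L)-[L]=2\int\widehat L\,dL$ satisfies $\langle Z\rangle_T\le12\omega_nQ_n$. By \eqref{eq:om} and \eqref{eq:len}, $Z_T/\beta_n\to0$ in probability. This deals with the event $\{[L]_T>0\}$, on which $|D_n|\le|Z_T|/\sqrt{[L]_T}$.

For the complement, let $\sigma=\inf\{t:[L]_t>0\}\wedge T$. On $[0,\sigma]$ the process $X^c$ vanishes and $L$ has at most one jump. So $\Gamma=\nu([0,\sigma]\times[-1,\infty))$ has mean at most $1$. On $\{[L]_T=0\}$ we therefore have $L=-x\one_{\{x\ge-1\}}*\nu$, and Cauchy--Schwarz gives $D_n^2=U_T(L)\le3\omega_n\Gamma$. By \eqref{eq:om} this is $o(\beta_n^2)$ almost surely.
\end{proof}

\section{Examples}

\subsection{Extremal models}\label{S:ext}

We now prove Theorem~\ref{T:opt}. By rescaling time we may take $T=1$. For each large $n$ we first construct a model whose error at that value of $n$ is as large as \eqref{eq:table} allows. In all these models $\Lambda\le2$ and $|\Delta X|\le1$. Below, $B$ is a Brownian motion.

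\begin{example}[Variance swap, continuous paths]\label{E:1}
On an interval $I_i$, let the squared volatility be a constant $v$ during the first half. During the second half let it be $v$ if the increment $\xi$ of $N$ over the first half was negative, and zero otherwise. Then $\delta_iA=\frac{vh}4(1+\one_{\{\xi<0\}})$, and
\[
-2E(\delta_iN\,\delta_iA)=\frac{vh}{2}E\xi^-=\frac{(vh)^{3/2}}{4\sqrt\pi}.
\]
Use this rule with $v=1$ on every interval. By \eqref{eq:err} the error is at least $cn^{-1/2}$. Alternatively, use it with $v=h^{-1/r}$ on $I_1$ and keep $S$ constant afterwards. The error is then at least $cn^{-3\gamma/2}$.
\end{example}

\begin{example}[Variance swap, jumps, $r<2$]
Let $\tau$ be a standard exponential time independent of $B$. Let $S_t=e^{t/2}$ before $\tau$, and let $S$ halve at $\tau$. If $\tau\in I_i$, let $S$ then follow a driftless geometric Brownian motion with squared volatility $h^{-1/r}$ until $t_i$, and stay constant afterwards.

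Put $s=h^{-1/r}(t_i-\tau)$ and $d=-\ln2+(\tau-t_{i-1})/2$. Given $\tau\in I_i$, the return $\delta_iX$ is normal with mean $d-s/2$ and variance $s$, while $P(1)=(\ln2)^2+s$. So
\[
E\big(P^n(1)-P(1)\mid\tau\big)\ge d^2-(\ln2)^2-ds\ge s(\ln2-h/2)-h .
\]
On $\{\tau>1\}$ we have $P(1)=0$. Since $E(s;\tau\le1)\ge ch^\gamma$, the error is at least $cn^{-\gamma}$ for large $n$.
\end{example}

For volatility swaps it is enough to specify a martingale $N$ with $|\Delta N|\le1$, $\langle N\rangle=\int v\,dt$ and $\|v\|_{L^r[0,1]}\le2$. Indeed, let $A=\frac12\langle N^c\rangle+(e^x-1-x)*\nu^N$ and $X=N-A$, where $\nu^N$ compensates the jumps of $N$. Then $e^X$ is a local martingale and $a\le v$. By \eqref{eq:hol},
\[
\big|V^n(1)-\sqrt{U_1(N)}\big|\le\|(\delta_iA)\|_{\ell^2}\le2h^{\min(\gamma,1/2)}=o(\beta_n).
\]
So we only need $|ED|\ge c\beta_n$, where $D=\sqrt{U_1(N)}-\sqrt{[N]_1}$.

\begin{example}[Volatility swap, continuous paths, $r<\infty$]
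Take $N_t=h^{-1/(2r)}B_{t\wedge h}$. Then $ED=(\sqrt{2/\pi}-1)\,n^{-\gamma/2}$.
\end{example}

\begin{example}[Volatility swap, continuous paths, $r=\infty$]
Let $\Sigma_k=\sum_{i\le k}(n(\delta_iB)^2-1)$ and $y=\sqrt{\ln\ln n}$. Let $\tau$ be the first $k\le n$ for which $\sqrt{k+\Sigma_k}-\sqrt k\ge y/3$, with $\tau=n$ if there is none. Take $N_t=B_{t\wedge\tau h}$, so that $\sqrt n\,D=\sqrt{\tau+\Sigma_\tau}-\sqrt\tau$.

Put $b=\lceil\ln n\rceil$ and consider the integers $j$ with $\sqrt n\le b^j\le n$. Their number is asymptotic to $\ln n/(2\ln\ln n)$. The events $\{\Sigma_{b^j}-\Sigma_{b^{j-1}}\ge yb^{j/2}\}$ are independent. By the Berry--Esseen theorem each has probability $(\ln n)^{-1/4+o(1)}$, so one of them occurs with probability tending to $1$. By Chebyshev's inequality $\PP(|\Sigma_{b^{j-1}}|>b^{j/2})\le2/b$, and these bounds sum to $o(1)$.

With probability tending to $1$ there is thus a $k\in[\sqrt n,n]$ with $\Sigma_k\ge(y-1)\sqrt k$. For large $n$, such a $k$ satisfies the inequality defining $\tau$. Therefore
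\[
\sqrt n\,ED\ge(1-o(1))\,y/3-E|\Sigma_n|/\sqrt n\ge(1-o(1))\,y/3-\sqrt2 ,
\]
and $ED\ge c\beta_n$ for large $n$.
\end{example}

\begin{example}[Volatility swap, jumps]\label{E:5}
Let $m=\lfloor\frac\gamma4\log_4n\rfloor$, $y=(m/n)^{\gamma/2}$ and $x_j=4^jy$ for $j\le m$. Note that $x_m\to0$. The process $N$ is piecewise constant, and all its jumps have independent fair signs. It evolves in stages $j=1,\dots,m$, each of which starts at a grid point.

In stage $j$, wait an exponential time with rate $x_j^{-2}$ and then jump by $\pm x_j$. During the rest of that sampling interval allow at most one further jump, of size $\pm y$, at rate $n/m$. Let $\zeta_j$ be the product of the two signs, with $\zeta_j=0$ if there is no second jump or the stage is never reached. If $\zeta_j=1$ or $j=m$, stop. Otherwise begin stage $j+1$ at the next grid point. We run this procedure on $[0,\infty)$ and restrict $N$ to $[0,1]$.

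We have $v\le1$, except on a set of times of length at most $m/n$ on which $v=(n/m)^{1/r}$. So $\|v\|_{L^r[0,1]}\le2$. The expected duration of the procedure is at most $\sum_jx_j^2+m/n\to0$, so it ends before time $1$ with probability $1-o(1)$.

Let $j$ be the last stage whose first jump occurs by time $1$. (If there is none, $D=0$.) Then $U_1(N)-[N]_1=2y\sum_{k\le j}\zeta_kx_k$ and $[N]_1\ge x_j^2$. Hence
\[
|D|\le2y\sum_{k\le j}|\zeta_k|4^{k-j}\le3y .
\]
Since $\PP(\zeta_k\ne0)\le1/m$, this also gives $E(|D|;\,j=m)\le3y/m$. If $\zeta_j=1$, then $U_1(N)-[N]_1\ge\frac43yx_j$, while $U_1(N)$ and $[N]_1$ are at most $4x_j^2$. In that case $D\ge y/3$.

In each stage, the first jump falls in the first half of its sampling interval with probability at least $\frac12$. Given that stage $k$ is reached, $\zeta_k=1$ therefore has probability at least $\frac14(1-e^{-1/(2m)})\ge1/(16m)$. Altogether,
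\[
ED\ge y\big(\tfrac13(1-e^{-1/16})-o(1)\big)\ge c(\ln n/n)^{\gamma/2}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:opt}]
Fix the row and the swap, and let $\rho_n$ be the corresponding entry of \eqref{eq:table}. Examples~\ref{E:1}--\ref{E:5} provide models $S^{(k)}$, for all large $k$, whose signed errors $e_n(k)$ at sampling frequency $n$ satisfy $|e_n(n)|\ge c\rho_n$. In these models $A_1\le2$ and $\langle N\rangle_1\le3A_1$, so $e_n(k)$ is bounded in $k$.

The linear functionals $w\mapsto\sum_kw_ke_n(k)/(\varepsilon_n\rho_n)$ on $\ell^1$ have norms at least $c/\varepsilon_n$. By the Banach--Steinhaus theorem they are unbounded at some $w\in\ell^1$, and hence at $w^+$ or $w^-$. After normalizing, we may assume that $w$ is a probability vector. Draw $k$ with law $w$ at time zero and then run $S^{(k)}$. This model is of the required type, and its error is $\sum_kw_ke_n(k)$.
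\end{proof}

\subsection{The $3/2$ model}

Consider
\[
dS_t=S_t\sqrt{v_t}\,dB_t,\qquad dv_t=v_t(p+qv_t)\,dt+\epsilon v_t^{3/2}\,dW_t,
\]
where $B$ and $W$ are Brownian motions with correlation $\rho$, and $v_0>0$, $\epsilon>0$, $q<\epsilon^2/2$. Convergence of the variance swap value was proved in \cite{JKLP} for $q<0$, and in \cite{BCM} for the remaining parameters. Transform formulas for fixed $n$ can be found in \cite{YZK}. To describe the size of the error, put
\[
\vartheta=1-\frac{2q}{\epsilon^2}>0,\qquad m_s=\frac{\epsilon^2}2\int_0^se^{-pu}\,du,\qquad k(s)=m_s^{-1-\vartheta}\exp\Big(-\frac{e^{-ps}}{v_0m_s}\Big),
\]
with $k(0)=0$, and let $K=\int_0^Tk(s)\,ds\in(0,\infty)$.

\begin{theorem}\label{T:32}
As $h=T/n\to0$, the error $EP^n(T)-EP(T)$ equals
\[
\begin{array}{ll}
\displaystyle\Big(\frac{1-2\rho\epsilon}4\int_0^TEv_s^2\,ds+o(1)\Big)h&\text{if }q<0,\\[3mm]
\displaystyle\Big(\frac{1-2\rho\epsilon}4K+o(1)\Big)h\ln\frac1h&\text{if }q=0,\\[3mm]
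\displaystyle\Big(\frac{\pi(1-2\rho\epsilon\vartheta)}{2\vartheta^2(1+\vartheta)\sin\pi\vartheta}\Big(\frac2{\epsilon^2}\Big)^{1-\vartheta}K+o(1)\Big)h^\vartheta&\text{if }0<q<\epsilon^2/2 .
\end{array}
\]
\end{theorem}

\begin{proof}
The process $R=1/v$ solves $dR=(\epsilon^2-q-pR)\,dt-\epsilon\sqrt R\,dW$. It is a square-root process that does not reach zero, and its Laplace transform is \cite{CIR}
\begin{equation}\label{eq:lap}
\phi_s(\lambda)=Ee^{-\lambda R_s}=(1+\lambda m_s)^{-1-\vartheta}\exp\Big(-\frac{\lambda R_0e^{-ps}}{1+\lambda m_s}\Big).
\end{equation}
Thus $\lambda^{1+\vartheta}\phi_s(\lambda)=y^{-1-\vartheta}\exp(-R_0e^{-ps}/y)$ with $y=m_s+1/\lambda$. The right side extends to a bounded, uniformly continuous function of $(s,y)\in[0,T]\times[0,\infty)$. So, uniformly in $s\le T$,
\begin{equation}\label{eq:phi}
\phi_s(\lambda)\le C(1+\lambda)^{-1-\vartheta},\qquad\lambda^{1+\vartheta}\phi_s(\lambda)\to k(s)\quad(\lambda\to\infty).
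\end{equation}
In particular $v_s$ has all moments of order less than $1+\vartheta$, and $\ln v_T$ has moments of every order. By It\^o's formula, $(e^{-pt}v_t/v_0)^\vartheta$ is the stochastic exponential of $\vartheta\epsilon\int\sqrt v\,dW$. Theorem~\ref{T:crit}, applied to this local martingale, shows that $\int_0^Tv\,dt$ has all moments. The same then holds for $N_T^*$, where $N=\int\sqrt v\,dB$.

Let $g(u,x)=E(v_u\mid R_0=x)$ and $b_u=e^{-pu}/m_u$, so that $b_u\sim2/(\epsilon^2u)$ as $u\to0$. Integrate \eqref{eq:lap} over $\lambda$, and take $\lambda e^{-pu}/(1+\lambda m_u)$ as the new variable. This gives
\[
g(u,x)=e^{pu}\int_0^{b_u}(1-\lambda/b_u)^{\vartheta-1}e^{-\lambda x}\,d\lambda ,
\]
which is smooth for $u,x>0$ and decreasing in $x$.

For fixed $t$, the martingale $s\mapsto E(v_t\mid\mathcal F_s)=g(t-s,R_s)$ is bounded in $L^{1+\vartheta/2}$. Its covariation with $N$ has density $-\rho\epsilon g_x(t-s,R_s)$. Hence, for $t\in I_i$,
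\[
E(\delta_iN\,v_t)=E\big((N_t-N_{t_{i-1}})v_t\big)=-\rho\epsilon\int_{t_{i-1}}^tEg_x(t-s,R_s)\,ds .
\]
Also $E(v_sv_t)=E(g(t-s,R_s)/R_s)$ for $s<t$. Since $A=\frac12\int v\,dt$, the identity \eqref{eq:err} becomes
\begin{equation}\label{eq:F}
EP^n(T)-EP(T)=\sum_i\int_{I_i}\int_0^{t_i-s}F(s,u)\,du\,ds,
\end{equation}
where
\begin{align*}
F(s,u)&=E\Big(\frac{g(u,R_s)}{2R_s}+\rho\epsilon g_x(u,R_s)\Big)=e^{pu}\int_0^{b_u}(1-\lambda/b_u)^{\vartheta-1}\Psi_s(\lambda)\,d\lambda,\\
\Psi_s(\lambda)&=\frac12\int_\lambda^\infty\phi_s(z)\,dz-\rho\epsilon\lambda\phi_s(\lambda).
\end{align*}
By \eqref{eq:phi}, $|\Psi_s(\lambda)|\le C(1+\lambda)^{-\vartheta}$ and $\lambda^\vartheta\Psi_s(\lambda)\to(\frac1{2\vartheta}-\rho\epsilon)k(s)$, uniformly in $s$. Consequently $F(s,u)=(f(s)+o(1))\psi(u)$ as $u\to0$, uniformly in $s$, where
\[
\begin{array}{lll}
\psi(u)=1,&f(s)=(\frac12-\rho\epsilon)Ev_s^2&\text{if }\vartheta>1,\\[1mm]
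\psi(u)=\ln(1/u),&f(s)=(\frac12-\rho\epsilon)k(s)&\text{if }\vartheta=1,\\[1mm]
\psi(u)=u^{\vartheta-1},&f(s)=(\frac1{2\vartheta}-\rho\epsilon)(2/\epsilon^2)^{1-\vartheta}\frac{\pi}{\sin\pi\vartheta}\,k(s)&\text{if }\vartheta<1 .
\end{array}
\]
The first line uses $\int_0^\infty\lambda\phi_s(\lambda)\,d\lambda=Ev_s^2$. The third uses the substitution $\lambda=b_uz$ and $\int_0^1(1-z)^{\vartheta-1}z^{-\vartheta}dz=\pi/\sin\pi\vartheta$.

In each case $f$ is continuous, so \eqref{eq:F} equals
\[
\Big(\int_0^Tf(s)\,ds+o(1)\Big)\,\frac1h\int_0^h(h-u)\psi(u)\,du .
\]
The last factor is asymptotic to $h/2$, $\frac h2\ln\frac1h$ and $h^\vartheta/(\vartheta(1+\vartheta))$ in the three cases.
\end{proof}

Unless $2\rho\epsilon\min(\vartheta,1)=1$, the leading coefficient is nonzero and Theorem~\ref{T:32} gives the exact order of the error. For large $n$, the continuous approximation undervalues the swap if $2\rho\epsilon\min(\vartheta,1)<1$, and overvalues it if $2\rho\epsilon\min(\vartheta,1)>1$. The exponent $\vartheta$ tends to zero as $q$ increases to $\epsilon^2/2$, so convergence in this model can be slower than any prescribed power of $n$.

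\end{document}
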